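# QUANTUM ADVANTAGE AND CLASSICAL SIMULATION FOR THE STANDARD IQP KERNEL

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

We prove that the standard instantaneous quantum polynomial (IQP) encoding, also known as the ZZ feature map, has the full power of quantum computation when its layer is repeated polynomially many times. The circuit is not modified: all layers are identical, the features are bounded, and every coupling is a product of two features. Estimating its kernel to constant error is PromiseBQP-complete. We also give a data set on which a support vector machine (SVM) with this kernel classifies every point correctly, while no efficient classical learner does noticeably better than guessing unless discrete logarithms are easy. Earlier guarantees of this kind used feature maps built for the purpose.

A growing number of layers is necessary. For $n$ real features and any fixed number of layers, we compute the kernel classically in time polynomial in $n$ and $\log(1/\varepsilon)$, where $\varepsilon$ is the error. For two layers, this lowers the best known deterministic cost from $O(n^{13}/\varepsilon^4)$ to $O(n^5\log^4(n/\varepsilon))$. We also lower the randomized cost from $O(n^3/\varepsilon^3)$ to $O(n^2\log(n/\varepsilon)/\varepsilon^2)$.

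## 2 Introduction and Motivation

### 2.1 Quantum Kernel Methods

Havlíček et al. 2019 introduced the IQP encoding and conjectured that two layers make the kernel hard to estimate classically [1]. Huang et al. 2021 used a close variant [2], and Enos et al. 2021 applied such encodings to weather data [3]. Following the latter, Beaulieu et al. 2022 classified images of manufacturing defects [4]. Their simulated angle and IQP kernels reached an F1-score of 0.72 on 18 test images, against 0.66 for a linear SVM. Their comparison leaves open whether either kernel can ever outperform all efficient classical classifiers.

Proofs of advantage have relied on other encodings. Liu et al. 2021 built a feature map around the discrete logarithm problem [5]. Jäger and Krems 2023 obtained PromiseBQP-completeness from Forrelation circuits, in which each layer has its own diagonal gate [6]. Recent results on simulating circuits with global or collective spin dynamics use externally supplied time-dependent control [7], [8]. The standard encoding has no such freedom, since it repeats one unitary with $n$ parameters.

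The strongest result on the standard encoding is negative. Egginger et al. 2026 showed that its product couplings make the two-layer kernel classically tractable [9]. They expand the entangling layer as a Fourier sum of single-qubit layers, following Carrera Vazquez et al. 2026 [10]. For features on a fixed grid, their costs are $O(n^5)$ for exact evaluation and $O(n^2/\varepsilon^2)$ for sampling. Real features must be rounded, and the costs become $O(n^{13}/\varepsilon^4)$ and $O(n^3/\varepsilon^3)$.

### 2.2 Goals

Our first goal is to show that the standard encoding gives a provable classification advantage despite its product couplings. To our knowledge, this is the first hardness result for estimating this kernel to the additive accuracy that a quantum computer achieves. Our second goal is to improve the classical algorithms for few layers by removing the need for a grid.

## 3 Data

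The classical algorithms apply to arbitrary bounded real feature vectors, such as rescaled principal components of images.

The advantage result uses constructed data, with the same source of hardness as [5]. Let $p$ be a prime and $g$ a generator of $\mathbb Z_p^*$. Put $f_{p,g}(z)=1$ if $z=g^e$ with $1\le e\le (p-1)/2$, and $f_{p,g}(z)=0$ otherwise. We use two published facts.

- A bounded-error quantum circuit of size $\mathrm{poly}(\log p)$ computes $f_{p,g}$ (Shor 1997 [11]).
- An efficient classical predictor for $f_{p,g}(z)$, correct with probability $1/2+1/\mathrm{poly}(\log p)$ for uniform $z$, yields an efficient randomized algorithm for discrete logarithms to base $g$ modulo $p$ (Blum and Micali 1984 [12]).

A data point is the vector $w(z)$ of Theorem 1 below, for uniform $z$, with class $f_{p,g}(z)$.

## 4 Methods

### 4.1 Support Vector Machines

Given feature vectors $\rho_i$ and labels $y_i=\pm1$, the hard-margin SVM minimizes $\|v\|$ subject to $y_i(\langle v,\rho_i\rangle+b)\ge1$. It predicts $\operatorname{sign}(\langle v,\rho\rangle+b)$. For a quantum kernel, $\rho$ is the projector onto the encoded state and $\langle\rho,\rho'\rangle=\operatorname{tr}\rho\rho'$.

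### 4.2 Data Encoding

Angle encoding has kernel $\prod_j\cos^2((x_j-x_j')/2)$. This takes $O(n)$ classical operations, so only the IQP encoding needs study. For *weights* $w\in[-W,W]^n$, define

$$S=\sum_j w_jZ_j,\qquad D(w)=e^{i\gamma S+iS^2/2},\qquad \Phi_L(w)=\big(D(w)H^{\otimes n}\big)^L|0^n\rangle. \tag{1}$$

The $L$-layer kernel is $K_L(w,w')=|\langle\Phi_L(w)|\Phi_L(w')\rangle|^2$. Up to a global phase,

$$D(w)=\prod_j e^{i\gamma w_jZ_j}\prod_{j<k}e^{iw_jw_kZ_jZ_k}. \tag{2}$$

Table 1 lists the two usual conventions, with all pairs of qubits coupled. All our results hold for both.

Table 1: Conventions for the IQP Encoding

| Convention | Features | Weights | $\gamma$ | $W$ | $\omega$ | $\eta$ |
|---|---|---|---|---|---|---|
| ZZ feature map [1] | $x_j\in[0,2\pi]$ | $\pi-x_j$ | $-1$ | $\pi$ | $\sqrt{3\pi}$ | $0.071\ldots$ |
| IQP embedding [2], [9] | $x_j\in[-4,4]$ | $\sqrt2\,x_j$ | $1/\sqrt2$ | $4\sqrt2$ | $\sqrt{7\pi}$ | $0.174\ldots$ |

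The constants $\omega$ and $\eta$ are used only in the proofs. They satisfy

$$\omega<W,\qquad \omega^2\equiv3\pi \pmod{4\pi},\qquad \gamma\omega\equiv\eta \pmod\pi,\qquad 0<\eta<1/5. \tag{3}$$

### 4.3 Evaluation Metrics

Kernel errors are additive, and error parameters lie in $(0,1/2)$. We write $u\approx_\varepsilon v$ if two states are within Euclidean distance $\varepsilon$ up to a global phase. Two elementary facts are used throughout.

- For Hermitian $T$, we have $\|(e^{iT}-I)v\|\le\|Tv\|$.
- If unitaries $U_t$ and reference states $v_t$ satisfy $U_tv_{t-1}\approx_\delta v_t$, then $U_L\cdots U_1v_0\approx_{L\delta}v_L$.

Classical costs count arithmetic operations and evaluations of elementary functions and the error function. In the hardness construction, all real parameters are needed only to inverse-polynomial accuracy.

### 4.4 Study Limitations

This study is theoretical and reports no experiments. The circuits are noiseless. The advantage is proved on constructed data, with large polynomial overheads, and does not imply an advantage on the images of [4]. As in [5], the classical lower bound rests on a complexity assumption.

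## 5 Technical Stack

The hardness construction has four levels. Many qubits of tiny weight supply a rotation on every second layer. With that rotation, a group of *control* qubits generates any desired time-dependent signal. The signal applies global pulses to a group of *data* qubits, and the pulses run a quantum circuit. Section 5.5 gives the separate tool behind the classical algorithms.

### 5.1 Rotations on Even Layers

The *extended circuit* with angles $\varphi\in\mathbb R^n$ is circuit (1) with an additional gate $\exp(i\sum_j\varphi_jZ_j)$ at the end of every even-numbered layer. Call its output $\Phi_L(w;\varphi)$.

**Lemma 1.** *Let $L$ be even and $w\in[-\omega,\omega]^n$. In time $\mathrm{poly}(n,L,1/\varepsilon)$ one can find $N$ and $w'\in[-W,W]^{n+N}$ with*

$$\Phi_L(w')\approx_\varepsilon\Phi_L(w;\varphi)\otimes|0^N\rangle.$$

*Given $n,L,\varepsilon$, the number $N$ and the added weights are fixed, and for $j\le n$ the weight $w_j'$ depends only on $(w_j,\varphi_j)$.*

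*Proof.* For a large $\Lambda$, choose $w'_j$ within $\pi/\Lambda$ of $w_j$ so that $\Lambda w_j'\equiv\varphi_j\pmod{2\pi}$. This changes the layer on the first $n$ qubits by $O(n^2/\Lambda)$ in norm. Add $N$ qubits of weight $\Lambda/N$. Put $S'=\sum_{j\le n}w_j'Z_j$ and $M=(\Lambda/N)\sum_{j>n}Z_j$. By (1), the added qubits multiply the layer by

$$\exp\big(iM(\gamma+S'+M/2)\big). \tag{4}$$

Take their reference state to be $|+\rangle^{\otimes N}$ after the Hadamards of an odd layer and $|0^N\rangle$ after those of an even layer.

On $|0^N\rangle$ we have $M=\Lambda$. There (4) acts, up to a phase, as $e^{i\Lambda S'}=\exp(i\sum_j\varphi_jZ_j)$.

On $|+\rangle^{\otimes N}$ we have $\|M|+\rangle^{\otimes N}\|=\Lambda/\sqrt N$. There (4) acts as the identity with error $O((n+\Lambda)\Lambda/\sqrt N)$.

The total error is $O(Ln^2/\Lambda+L(n+\Lambda)\Lambda/\sqrt N)$. Choose $\Lambda$ and then $N$ polynomially large. Since $\omega<W$, all weights lie in $[-W,W]$. ∎

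### 5.2 Signal Generation

Consider one qubit that starts in $|0\rangle$. At step $t$ it receives $H$, followed by $e^{i\eta Z}$ if $t$ is odd and by $e^{i\zeta Z}$ if $t$ is even. Let $y_\zeta(t)$ be the expectation of $Z$ after step $t$.

We want to build an arbitrary signal from the sequences $y_\zeta$. Their oscillation frequencies miss a band near zero. However, the signal matters only modulo $2\pi$, so we can add multiples of $2\pi$ to remove its low frequencies. This is the noise-shaping idea of high-order sigma-delta modulation [13].

**Lemma 2.** *Given real $a_2,\dots,a_L$ and $\delta$, one can find in time $\mathrm{poly}(L,1/\delta)$ real numbers $c$ and $(\zeta_i,b_i)_{i\le I}$ with the following properties. First, $I=O(L+\log(1/\delta))$ and $\|b\|_1=O(L^2/\delta)$. Second, with $a_1=0$ and for all $1\le t\le L$,*

$$\sum_i b_i\,y_{\zeta_i}(t)\ \text{ is within }\delta\text{ of }\ a_t+c\,\mathbf 1[t\text{ even}]\ \text{ modulo }2\pi.$$

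*Proof.* **Available sequences.** Fix $\vartheta\in[1/4,\pi/2]$ and choose $\zeta\in(0,\pi/2]$ with $\cos\eta\cos\zeta=\cos\vartheta$. This is possible because $\eta<1/5$, and $\sin\zeta$ is bounded below by a positive constant.

Two steps apply $U=e^{i\zeta Z}e^{i\eta X}$, which has determinant 1 and trace $2\cos\vartheta$. Put $s_j=\sin(j\vartheta)/\sin\vartheta$. Cayley–Hamilton gives $U^j=s_jU-s_{j-1}$, and hence

$$U^j|0\rangle=(\cos j\vartheta+is_j\cos\eta\sin\zeta)|0\rangle+ie^{-i\zeta}s_j\sin\eta\,|1\rangle.$$

The expectations of $Z$ and $X$ in this state are $y_\zeta(2j)$ and $y_\zeta(2j+1)$. Therefore

$$y_{\pm\zeta}(t)=\begin{cases}1-\dfrac{\sin^2\eta}{\sin^2\vartheta}\,(1-\cos t\vartheta), & t\text{ even},\\[2ex] \pm\dfrac{\sin\eta\sin\zeta}{\sin^2\vartheta}\,(\cos\vartheta-\cos t\vartheta), & t\text{ odd}.\end{cases}$$

Taking the sum and the difference, we obtain the two sequences

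$$\mathbf 1[t\text{ even}]\,(\cos t\vartheta+c_\vartheta),\qquad \mathbf 1[t\text{ odd}]\,(\cos t\vartheta-\cos\vartheta) \tag{5}$$

as combinations of $y_\zeta$ and $y_{-\zeta}$ with coefficients $O(1)$. Here $c_\vartheta$ does not depend on $t$.

**Removing low frequencies.** Let $h=\lceil\log_2(8\pi L/\delta)\rceil$ and $(\Delta u)_t=u_t-u_{t-2}$. Set $u_t=0$ outside $[2,L]$. Choose $u_2,\dots,u_L\in[0,2\pi)$ in order so that $v=\Delta^hu$ satisfies $v_t\equiv a_t\pmod{2\pi}$ for $2\le t\le L$. This is possible because $v_t$ equals $u_t$ plus a combination of earlier entries. In finite precision, each congruence is solved using the already rounded earlier entries, so rounding errors do not accumulate.

The sequence $v$ is supported in $[2,L+2h]$. For $e\in\{0,1\}$, with sums over $t\equiv e\pmod 2$, put

$$\hat v_e(\vartheta)=\sum_t v_t\cos t\vartheta=\operatorname{Re}\Big[(1-e^{2i\vartheta})^h\sum_tu_te^{it\vartheta}\Big].$$

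Then $|\hat v_e(\vartheta)|\le2\pi L\,|2\sin\vartheta|^h$. This is always at most $2\pi L2^h$, and it is at most $2\pi L2^{-h}$ for $0\le\vartheta<1/4$.

**Synthesis.** Let $J=L+2h$ and $\vartheta_k=(2k-1)\pi/(4J)$ for $1\le k\le J$. We have $\sum_k\cos(2l\vartheta_k)=0$ for integers $0<|l|<2J$. So for $1\le t\le L$ of parity $e$,

$$v_t=\frac2J\sum_k\hat v_e(\vartheta_k)\cos t\vartheta_k.$$

Since $v_1=0$, for odd $t$ we may replace $\cos t\vartheta_k$ by $\cos t\vartheta_k-\cos\vartheta_k$. Now drop the terms with $\vartheta_k<1/4$. The error is at most $8\pi L2^{-h}\le\delta$.

The remaining terms are supplied by (5), up to a constant $c$ on even steps. They use at most $2J$ values of $\zeta$, and their coefficients have total absolute value $O(L2^h)=O(L^2/\delta)$. ∎

### 5.3 Global Pulses

Take $m$ data qubits, with $m$ divisible by 4. Give qubit $j$ an *address* $d_j\in\{0,\dots,m\}$. Define

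$$P=Z^{\otimes m},\qquad G=e^{i\pi P/4},\qquad V(\alpha,\beta)=\exp\Big(i\sum_j(\alpha+d_j\beta)Z_j\Big).$$

A *pulse circuit* starts in $|0^m\rangle$ and applies $V(\alpha_t,\beta_t)\,G\,H^{\otimes m}$ for $t=1,\dots,L$. The first pair is fixed to $(\alpha_1,\beta_1)=(\gamma\omega/2,0)$. The others are arbitrary.

**Lemma 3.** *Let $\psi$ be the output of a pulse circuit. In time $\mathrm{poly}(m,L,1/\varepsilon)$ one can find an extended circuit on the data qubits and additional control qubits, with weights in $[-\omega,\omega]$, such that*

$$\Phi_L(w;\varphi)\approx_\varepsilon\psi\otimes\chi.$$

*The control qubits, their parameters and the state $\chi$ do not depend on the addresses. The parameters of data qubit $j$ depend on the addresses only through $d_j$.*

*Proof.* Fix an integer $Q\ge m$ and put $q_j=Q+d_j$. Choose $a_t$ within $\pi/Q$ of $\beta_t$ so that $\gamma\omega/2+Qa_t\equiv\alpha_t\pmod{2\pi}$, with $a_1=0$. Then

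$$\gamma\omega/2+q_ja_t\equiv\alpha_t+d_j\beta_t+O(m/Q)\pmod{2\pi}. \tag{6}$$

Apply Lemma 2 to $(a_t)$ with error $\delta$. Let $\sigma_i$ be the sign of $b_i$, and take a large integer $N\ge Q$. Assign parameters as follows.

- For each $i$, take $n_i=2\lfloor N|b_i|/2\rfloor$ control qubits with weight $\sigma_i\omega$ and extra angle $\sigma_i(\zeta_i-\eta)$.
- Give data qubit $j$ the weight $\omega/2+q_j/(N\omega)$ and the extra angle $-q_jc$.

We examine the factors of (2), using (3) and ignoring global phases.

**Control qubits alone.** Their mutual couplings are $\pm\omega^2\in\pi\mathbb Z$, so those gates are trivial. A control qubit of type $i$ is rotated by the angle $\sigma_i\eta$ on odd layers and $\sigma_i\zeta_i$ on even layers. Let $\chi_t$ be the product state produced by $t$ such layers, and set $\chi=\chi_L$. Complex conjugation reverses all angles and fixes $H$, $Z$ and $|0\rangle$. Hence a qubit of type $i$ has $\langle Z\rangle=y_{\zeta_i}(t)$ in $\chi_t$, whatever its sign.

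**Data qubits alone.** Their single-qubit angles are $\gamma\omega/2+O(Q/N)$. Their couplings are $3\pi/4+O(Q/N)$ modulo $\pi$. On a string of Hamming weight $l$,

$$\sum_{j<k}Z_jZ_k=2(m/2-l)^2-m/2.$$

Since $m/2$ is even, $\exp(\frac{3\pi i}4\sum_{j<k}Z_jZ_k)$ is proportional to $1$ for even $l$ and to $-i$ for odd $l$. This is the gate $G$.

**Control–data couplings.** These equal $\sigma_i\omega^2/2+\sigma_iq_j/N$. The first term is an odd multiple of $\pi/2$ and contributes a Pauli gate $Z\otimes Z$. Both groups contain an even number of qubits, so the product of these gates is trivial. What remains is $e^{iA\otimes M}$, where

$$A=\sum_jq_jZ_j,\qquad M=\frac1N\sum_i\sigma_i\sum_{k\text{ of type }i}Z_k.$$

In $\chi_t$, the mean $\mu_t$ of $M$ is within $2I/N$ of $\sum_ib_iy_{\zeta_i}(t)$. Its variance is at most $\sum_in_i/N^2\le\|b\|_1/N$. So for every data state $\xi$,

$$\big\|e^{iA\otimes M}(\xi\otimes\chi_t)-(e^{i\mu_tA}\xi)\otimes\chi_t\big\|\le\|A\|\sqrt{\|b\|_1/N}.$$

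The operator $A$ has integer eigenvalues and norm at most $2mQ$. The extra angles contribute $e^{-icA}$ on even layers. By Lemma 2, the combined effect on the data is therefore $e^{ia_tA}$, up to a further error $\|A\|(\delta+2I/N)$.

By (6), each layer acts on the reference state as the corresponding layer of the pulse circuit, with error

$$O\Big(\frac{m^2}Q+mQ\Big(\delta+\frac IN+\sqrt{\frac{\|b\|_1}N}\Big)+\frac{m^2Q}N\Big).$$

Choose $Q$, then $1/\delta$, then $N$ polynomially large so that this is at most $\varepsilon/L$. None of these choices involves the addresses. ∎

### 5.4 Computation from Pulses

We single out individual qubits by Fourier synthesis of global pulses, an idea used for example by Zhou et al. 2006 [14].

**Lemma 4.** *Let $f$ be a Boolean function on a subset of $\{0,1\}^\ell$, computed with bounded error by a given quantum circuit of size $s\ge\ell$. In time $\mathrm{poly}(s,1/\varepsilon)$ one can find $m$, an even $L$ and pulses $(\alpha_t,\beta_t)$ with the following property. For $z$ in the domain of $f$, set $d_j=jz_j$ for $j\le\ell$ and $d_j=j$ for $j>\ell$. Then the output is $\approx_\varepsilon|0^{m-1}\rangle|f(z)\rangle$.*

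*Proof.* **Three kinds of pulse.** Let $C=GH^{\otimes m}$. Since $m$ is even, $P$ commutes with $X^{\otimes m}$. Thus $C^2=\exp(i\pi(P+X^{\otimes m})/4)$ and $C^8=I$.

Group the layers into blocks of eight. A block whose only nontrivial pulse $V$ is in position $k$ applies $C^{-k}VC^k$. Three positions are useful.

- Position 8 gives $V$, which we call a $Z$-pulse.
- Position 1 gives $H^{\otimes m}VH^{\otimes m}$, which we call an $X$-pulse.
- Position 7 gives an $X$-pulse conjugated by $G$.

The fixed first pulse makes the first block an $X$-pulse. We undo it with the second block.

**Addressing.** Let $(E,F)$ be $(X,Z)$ or $(Z,X)$. Conjugate an $E$-pulse with parameters $(\alpha,0)$ by an $F$-pulse with parameters $(0,\beta)$. The result is $e^{i\alpha T(\beta)}$, where

$$T(\beta)=\sum_j\big(\cos(2\beta d_j)E_j+\sin(2\beta d_j)\,iF_jE_j\big).$$

Fix $d\in\{1,\dots,m\}$. For $0\le l\le2m$, put $\beta^{(l)}=\pi l/(2m+1)$ and $\lambda_l=2\cos(2\beta^{(l)}d)/(2m+1)$. Since $1\le d+d_j\le2m$, orthogonality of characters modulo $2m+1$ gives

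$$\sum_l\lambda_lT(\beta^{(l)})=\sum_{j:\,d_j=d}E_j.$$

The terms on the left have total norm at most $2m$. By the Trotter formula, $\big(\prod_le^{i\theta\lambda_lT(\beta^{(l)})/\nu}\big)^\nu$ is within $O(\theta^2m^2/\nu)$ of $e^{i\theta E_d}$ if qubit $d$ has address $d$. If it has address $0$, the same product is that close to the identity.

Call the qubits $j>\ell$ *work* qubits. We now have every single-qubit gate on each work qubit, and the gate $X_j^{z_j}$ for each $j\le\ell$.

**Entangling gates.** The gate $G$ commutes with $Z$-pulses. Using position 7 in place of position 1 therefore conjugates a whole addressing sequence by $G$. For a work qubit $a$,

$$GX_aG^\dagger=iPX_a=-R_a,\qquad R_a=Y_a\prod_{j\ne a}Z_j,$$

so $e^{i\theta R_a}$ is available.

Take three work qubits $a,b,c$, and let $\Pi$ be the product of $Z$ over all other data qubits. Conjugation by single-qubit gates gives rotations generated by $P_1=X_aX_bX_c\Pi$ and $P_2=Y_aY_bY_c\Pi$. These anticommute, and $iP_1P_2=Z_aZ_bZ_c$. Hence

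$$e^{i\pi P_1/4}e^{i\theta P_2}e^{-i\pi P_1/4}=e^{i\theta Z_aZ_bZ_c}.$$

Reserving qubit $c$ in the state $|0\rangle$ gives $e^{i\theta Z_aZ_b}$. We thus have a universal gate set on the remaining work qubits.

**Reading the input.** For $j\le\ell$ and a work qubit $a$, the operators $X_j$ and $R_a$ anticommute. So

$$X_j^{z_j}e^{-i\pi R_a/4}X_j^{z_j}e^{i\pi R_a/4}=(iR_a)^{z_j}.$$

On a computational basis state, this flips qubit $a$ exactly when $z_j=1$, up to a phase. We use it to write $z$ into $\ell$ work qubits.

**The program.** Amplify the circuit for $f$ by majority vote. Run it on the written input, copy the answer to qubit $m$, and run it backwards. If the amplified error probability is $\delta$, the result is within $O(\sqrt\delta)$ of the basis state holding only $z$ and $f(z)$, as in [15]. Repeat the reading step to erase $z$.

This program has polynomially many gates, and the pulse sequence does not depend on $z$. Taking $1/\delta$ and $\nu$ polynomially large makes the total error at most $\varepsilon$. ∎

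### 5.5 Expansion in Product States

As in [9] and [10], we expand a function of $S$ in exponentials. Those expansions are exact on a discrete spectrum. Ours needs to be accurate only on the short interval where $S$ concentrates, and so it requires no grid.

**Lemma 5.** *For $B\ge1$ there is a trigonometric polynomial $\tau(s)=\sum_kc_ke^{iu_ks}$ with $r=O(B^2)$ terms such that*

$$\sum_k|c_k|\le\sqrt r,\qquad \sup_{s\in\mathbb R}|\tau(s)|=O(1),\qquad \sup_{|s|\le B}|\tau(s)-e^{is^2/2}|=O(e^{-B^2/2}).$$

*Its coefficients can be computed in $O(r\log r)$ operations.*

*Proof.* Let $\kappa(s)=\Pr[|s+\mathcal N|\le2B]$, where $\mathcal N$ is a standard normal variable. Define the $8B$-periodic function

$$F(s)=\sum_{l\in\mathbb Z}\kappa(s+8Bl)\,e^{i(s+8Bl)^2/2}.$$

The events defining the different terms are disjoint. Hence $|F|\le1$, and for $|s|\le B$,

$$|F(s)-e^{is^2/2}|\le2(1-\kappa(s))\le4e^{-B^2/2}.$$

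Write $\kappa(s)=(2\pi)^{-1/2}\int_{-2B}^{2B}e^{-(s-v)^2/2}dv$. Evaluating the Gaussian integral over $s$ shows that the Fourier coefficient of $F$ at $u_k=\pi k/(4B)$ has modulus at most

$$\frac1{8B}\int_{-2B}^{2B}e^{-(u_k-v)^2/4}\,dv.$$

Let $R=\lceil16B^2/\pi\rceil$. For $|k|>R$ this bound is at most $\frac12e^{-B^2-\pi(|k|-R)/4}$. These coefficients therefore sum to $O(e^{-B^2})$ in absolute value.

Let $\tau$ be the trigonometric interpolant of $F$ at $r=2R+1$ equally spaced points of a period. By aliasing, $|\tau-F|$ is everywhere at most twice that tail. Parseval's identity gives $\sum_k|c_k|^2\le1$, so $\sum_k|c_k|\le\sqrt r$.

When computing the samples on $[-4B,4B]$, we may keep only the term $l=0$ of $F$. This changes each sample by $O(e^{-2B^2})$ and $\tau$ by $O(\sqrt r\,e^{-2B^2})$, and preserves all three bounds. A fast Fourier transform then gives the coefficients. ∎

**Lemma 6.** *There is $r=O\big(L(1+\|w\|_2^2)\log(nL/\delta)\big)$ such that, for each $t\le L$, the state $\Phi_t(w)$ is within $\delta$ of a linear combination of $r^t$ product states. Given the coefficients of Lemma 5, the combination can be computed in $O(nr^t)$ operations.*

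*Proof.* Let $\xi$ be a product state and $\mu=\langle\xi|S|\xi\rangle$. Completing the square gives

$$D(w)=e^{-i\mu^2/2}\,e^{i(\gamma+\mu)S}\,e^{i(S-\mu)^2/2}.$$

Replace the last factor by $\tau(S-\mu)$. Each $e^{iuS}$ is a product of single-qubit gates, so $D(w)\xi$ is replaced by a combination of $r$ product states.

In $\xi$, the outcome of measuring $S$ is a sum of independent variables $\pm w_j$. Hoeffding's inequality gives $\Pr[|S-\mu|>B]\le2e^{-B^2/(2\|w\|_2^2)}$. By Lemma 5, the replacement has error

$$\delta_0=O\big(e^{-B^2/(4(1+\|w\|_2^2))}\big).$$

Hadamard layers preserve product states. We repeat the replacement for every term in every layer, using that term's own mean $\mu$. After $t$ layers the coefficients have total absolute value at most $r^{t/2}$. The accumulated error is thus at most $Lr^{L/2}\delta_0$.

Take $B^2=C_0L(1+\|w\|_2^2)\log(nL/\delta)$. Then $\delta_0=O((nL/\delta)^{-C_0L/4})$ and $r=O(C_0(nL/\delta)^2)$. A sufficiently large constant $C_0$ makes the error at most $\delta$. ∎

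## 6 Results

### 6.1 Quantum Advantage with Many Layers

The standard kernel can approximate the ideal kernel of any labeling that a quantum computer can compute efficiently.

**Theorem 1.** *Let $f$ be a Boolean function on a subset of $\{0,1\}^\ell$, computed with bounded error by a given quantum circuit of size $s\ge\ell$. In classical time $\mathrm{poly}(s,1/\varepsilon)$ one can find $n,L\le\mathrm{poly}(s,1/\varepsilon)$ and a map $z\mapsto w(z)\in[-W,W]^n$ such that*

$$\big|K_L(w(z),w(z'))-\mathbf 1[f(z)=f(z')]\big|\le\varepsilon$$

*for all $z,z'$ in the domain of $f$. For $j\le\ell$, the coordinate $w_j(z)$ depends only on the bit $z_j$. The other coordinates do not depend on $z$. Each coordinate needs $O(\log(s/\varepsilon))$ bits.*

*Proof.* Apply Lemmas 4, 3 and 1 in that order, each with error $\varepsilon/16$. They give the stated dependence on $z$.

Changing every weight by at most $\delta$ changes the state by $O(Ln^2\delta)$. So we may round to $O(\log(s/\varepsilon))$ bits at a further cost of $\varepsilon/16$. We obtain

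$$\Phi_L(w(z))\approx_{\varepsilon/4}|0^{m-1}\rangle|f(z)\rangle\otimes\chi\otimes|0^N\rangle,$$

where $\chi$ does not depend on $z$. The squared overlap of two states on the right is $\mathbf 1[f(z)=f(z')]$. Moving each unit vector by $\varepsilon/4$ changes a squared overlap by at most $\varepsilon$. ∎

**Corollary 1.** *Given $w$, $w'$ and $L$ in unary, deciding whether $K_L(w,w')\ge2/3$ or $K_L(w,w')\le1/3$ is PromiseBQP-complete. This remains true under the restriction $L\le n^a$, for any fixed $a>0$.*

*Proof.* Running the overlap circuit a constant number of times solves the problem. For hardness, take any PromiseBQP instance. Let $f(0)=1$, and let $f(1)$ be the answer to the instance. Theorem 1 with $\varepsilon=1/3$ reduces the instance to estimating $K_L(w(0),w(1))$.

Qubits of weight zero do not affect the kernel. Adding polynomially many of them gives $L\le n^a$. ∎

**Corollary 2.** *Form the data set of Section 3 by applying Theorem 1 to $f_{p,g}$ with $\varepsilon=1/100$.*

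*(a) The hard-margin SVM with kernel $K_L$, trained on any sample containing both classes, classifies every point correctly. Its precision, recall and F1-score all equal 1.*

*(b) One training point from each class and one shot of each of the two overlap circuits suffice to classify any point correctly with probability at least $0.98$.*

*(c) A polynomial-time classical learner with accuracy $1/2+1/\mathrm{poly}(n)$ would give a randomized polynomial-time algorithm for discrete logarithms to base $g$ modulo $p$.*

*Proof.* (a) Let $\rho_+$ and $\rho_-$ be the feature vectors of training points from the two classes. By Theorem 1, $v=(\rho_+-\rho_-)/(1-2\varepsilon)$ with $b=0$ is feasible. Hence the optimal vector has norm at most $\sqrt2/(1-2\varepsilon)$.

Since $\|\rho-\rho'\|^2=2-2K_L$, every test point is within $\sqrt{2\varepsilon}$ of a training point of its own class. Its decision value times its label is therefore at least $1-2\sqrt\varepsilon/(1-2\varepsilon)>0$.

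(b) With probability at least $1-2\varepsilon$, the circuit for the matching class returns all zeros and the other circuit does not.

(c) Labeled examples can be generated classically: choose a uniform exponent $e$ and compute $w(g^e)$. Train the learner on these examples and compose its classifier with $z\mapsto w(z)$. Since $n=\mathrm{poly}(\log p)$, this predicts $f_{p,g}$ with inverse-polynomial advantage. The Blum–Micali theorem of Section 3 completes the proof. ∎

### 6.2 Classical Simulation with Few Layers

**Theorem 2.** *Let $L\ge2$ and $w,w'\in[-W,W]^n$, and put $\Gamma=1+\max(\|w\|_2^2,\|w'\|_2^2)=O(n)$. There is $r=O(L\Gamma\log(nL/\varepsilon))$ such that $K_L(w,w')$ can be computed to error $\varepsilon$*

*(a) deterministically, in $O(nr^{2L})$ operations;*

*(b) with probability at least $2/3$, in $O(nr^{L-1}/\varepsilon^2)$ operations.*

*Proof.* (a) Apply Lemma 6 to both states, with $\delta$ a small constant multiple of $\varepsilon$. Sum the $r^{2L}$ overlaps of product states, each of which costs $O(n)$.

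(b) We combine Lemma 6 with the gate-by-gate sampler of Bravyi et al. 2022 [16] and the overlap estimator used in [9], which is a variant of that of Van den Nest 2011 [17]. Take $\delta$ to be a small constant multiple of $\varepsilon/(nL)$.

**Sampling.** Maintain a bit string distributed as a measurement of the current state, starting with $0^n$. A diagonal gate leaves this distribution unchanged. A Hadamard on qubit $j$ preserves the marginal distribution of the other bits. After it, resample bit $j$ from its conditional distribution in the new state. This requires two amplitudes.

We take the amplitudes from the approximations of Lemma 6, with the Hadamards performed so far in the current layer applied to them. Let $\mathsf P$ and $\tilde{\mathsf P}$ be the exact and approximate squared amplitudes, so that $\|\mathsf P-\tilde{\mathsf P}\|_1\le3\delta$. Write $b$ for bit $j$ and $y$ for the other bits. Then

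$$\mathsf P(y)\,|\mathsf P(b|y)-\tilde{\mathsf P}(b|y)|\le|\mathsf P(b,y)-\tilde{\mathsf P}(b,y)|+|\mathsf P(y)-\tilde{\mathsf P}(y)|\,\tilde{\mathsf P}(b|y),$$

where any conditional distribution may be used if $\tilde{\mathsf P}(y)=0$. Summing over $b$ and $y$, one step applied to the exact distribution has total variation error at most $3\delta$. Later steps cannot increase this error. The final error is at most $3nL\delta$.

In layer $t$ there are $r^{t-1}$ product terms. For each term, precompute the suffix products of its single-qubit amplitudes at the current string. Then update a prefix product while visiting qubits $1,\dots,n$. The layer costs $O(nr^{t-1})$, so one sample costs $O(nr^{L-1})$.

**Estimation.** Apply the last layer exactly to the approximations of $\Phi_{L-1}(w)$ and $\Phi_{L-1}(w')$, and call the results $u$ and $v$. Any amplitude of $u$ or $v$ costs $O(nr^{L-1})$. Define

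$$E(x)=\frac{2\,\overline{u_x}\,v_x}{|u_x|^2+|v_x|^2},$$

with $E(x)=0$ if the denominator vanishes. Then $|E|\le1$ and

$$\sum_x\tfrac12(|u_x|^2+|v_x|^2)E(x)=\langle u|v\rangle.$$

Choose $w$ or $w'$ with a fair coin and draw $x$ with the sampler. The mean of $E(x)$ is within $O(nL\delta)$ of the true overlap. By Chebyshev's inequality, the average of $O(1/\varepsilon^2)$ samples is within $\varepsilon/2$ of the overlap with probability at least $2/3$. Output its squared modulus. ∎

The coefficients in these sums have total absolute value at most $r^L$. Arithmetic with $O(L\log(nL/\varepsilon))$ bits is therefore sufficient.

### 6.3 Comparison with Earlier Results

Table 2: Earlier and New Results (bounded real features)

| Question | Earlier result | This work |
|---|---|---|
| PromiseBQP-complete kernel | Forrelation feature map [6] | Standard IQP encoding |
| Advantage over all efficient classical learners | Discrete logarithm feature map [5] | Standard IQP encoding |
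| Two IQP layers, deterministic cost | $O(n^{13}/\varepsilon^4)$ [9] | $O(n^5\log^4(n/\varepsilon))$ |
| Two IQP layers, randomized cost | $O(n^3/\varepsilon^3)$ [9] | $O(n^2\log(n/\varepsilon)/\varepsilon^2)$ |

Up to logarithms, real features now cost what features on a fixed grid cost in [9]. We do not improve the bounds for a fixed grid.

## 7 Discussion and Conclusions

Product couplings make the IQP kernel easy at every fixed depth, but they do not limit its power at polynomial depth. Some of the features can store a program, and repeating the layer runs that program on the others.

Theorem 2 also shows how far the hardness result could be pushed. It cannot hold at constant depth unless BQP = P. It cannot hold at polylogarithmic depth unless every problem in BQP has a quasipolynomial-time classical algorithm. Whether the cost $n^{O(L)}$ is optimal at slowly growing depth remains open, as does the existence of an advantage on natural data or noisy hardware.

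The main conclusions are:

1. With $n^a$ layers, for any fixed $a>0$, estimating the standard IQP kernel is PromiseBQP-complete.

2. If discrete logarithms are hard, there are data on which its SVM is perfect and every efficient classical learner is close to chance. This includes the linear, polynomial, RBF and sigmoid SVMs compared in [4].

3. With a fixed number of layers, the noiseless kernel can be computed classically to exponential precision in polynomial time. Dynamical decoupling and other error mitigation then aim to recover a value that is already available classically.

4. If the feature vectors also have bounded Euclidean norm, the classical cost is linear in the number of features up to logarithmic factors.

## References

[1] V. Havlíček et al. Supervised learning with quantum-enhanced feature spaces. *Nature* 567, 209–212, 2019.

[2] H.-Y. Huang et al. Power of data in quantum machine learning. *Nature Communications* 12, 2631, 2021.

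[3] G. R. Enos et al. Synthetic weather radar using hybrid quantum-classical machine learning. arXiv:2111.15605, 2021.

[4] D. Beaulieu, D. Miracle, A. Pham and W. Scherr. Quantum kernel for image classification of real world manufacturing defects. arXiv preprint, December 2022.

[5] Y. Liu, S. Arunachalam and K. Temme. A rigorous and robust quantum speed-up in supervised machine learning. *Nature Physics* 17, 1013–1017, 2021.

[6] J. Jäger and R. V. Krems. Universal expressiveness of variational quantum classifiers and quantum kernels for support vector machines. *Nature Communications* 14, 576, 2023.

[7] M. Werner. Polynomial equivalence of the global transverse-field Ising model and the gate model of quantum computation. arXiv:2607.01227, 2026.

[8] M. Lutz, R. Trivedi and J. I. Cirac. Classical and quantum simulation of all-to-all quantum dynamics in logarithmic space. arXiv:2609.40162, 2026.

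[9] S. Egginger, A. Mandl, R. Kueng and J. Kofler. Efficient classical simulation of quantum kernels based on instantaneous quantum polynomial embeddings. arXiv:2612.25597, 2026.

[10] A. Carrera Vazquez, D. J. Egger and S. Woerner. Efficient Fourier-based linear combination of unitaries and applications in quantum optimization. arXiv:2605.18985, 2026.

[11] P. W. Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. *SIAM Journal on Computing* 26, 1484–1509, 1997.

[12] M. Blum and S. Micali. How to generate cryptographically strong sequences of pseudo-random bits. *SIAM Journal on Computing* 13, 850–864, 1984.

[13] I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. *Annals of Mathematics* 158, 679–710, 2003.

[14] Z.-W. Zhou, Y.-J. Han and G.-C. Guo. Local operations in qubit arrays via global but periodic manipulation. arXiv:quant-ph/0610168, 2006.

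[15] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM Journal on Computing* 26, 1510–1523, 1997.

[16] S. Bravyi, D. Gosset and Y. Liu. How to simulate quantum measurement without computing marginals. *Physical Review Letters* 128, 220503, 2022.

[17] M. Van den Nest. Simulating quantum computers with probabilistic methods. *Quantum Information and Computation* 11, 784–812, 2011.
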